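# The entropy of orthogonal polynomials in the Szegő class: the upper bound is always attained

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beckermann, Martínez-Finkelshtein, Rakhmanov and Wielonsky proved an asymptotic upper bound for the entropy of orthonormal polynomials in the Szegő class. We prove that for every Szegő measure the entropy converges to this bound outside a set of degrees of finite logarithmic measure, and also in mean square. Both statements are sharp. We also prove convergence along the full sequence for all Muckenhoupt $A_\infty$ weights. The main tool is a summability theorem for Schur functions, derived from a dilogarithmic sum rule.

## 1. Introduction

Let $d\mu=w\,dx+d\mu_s$ be a probability measure on $[-1,1]$, with singular part $\mu_s$ and orthonormal polynomials $p_n$. Put $\rho(x)=1/(\pi\sqrt{1-x^2})$, $w_0=w/\rho$, and
$$E_n=-\int p_n^2\log p_n^2\,d\mu,\qquad E_\infty=\int_{-1}^1\rho\log w_0\,dx+\log2-1 .$$
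For a probability measure $d\sigma=W\,dm+d\sigma_s$ on the unit circle, with $dm=d\theta/2\pi$ and orthonormal polynomials $\varphi_n$, put instead
$$E_n=-\int|\varphi_n|^2\log|\varphi_n|^2\,d\sigma,\qquad E_\infty=\int\log W\,dm .$$
In both settings, a *Szegő measure* is one with $E_\infty>-\infty$.

### Previous results

Aptekarev, Buyarov and Dehesa [2] proved $E_n\to E_\infty$ for Jacobi weights and for Bernstein–Szegő weights. Beckermann, Martínez-Finkelshtein, Rakhmanov and Wielonsky [4] proved that, for every Szegő weight, $E_n$ equals $E_\infty+o(1)$ minus a nonnegative tail integral. Hence
$$\limsup_{n\to\infty}E_n\le E_\infty. \tag{1}$$
They obtained equality under additional hypotheses on the size of $p_n$.

Denisov and Kupin [6] showed that $E_n=o(\sqrt n)$ in the Szegő class, and that this is sharp along subsequences. Thus $E_n$ need not converge. They suggested that fairly mild conditions might control the averages of $E_n$, and conjectured that their example could be made absolutely continuous. Even under a fixed positive lower bound on $W$, the extremal size of $|E_n|$ is of order $\log n$ [3].

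In the positive direction, Denisov and Rush [7] treated weights with $W,1/W\in\mathrm{BMO}$. Alexis, Aptekarev and Denisov [1] proved $E_n\to E_\infty$ for all $W\in A_2$. To my knowledge, this is the best general convergence theorem, and it was not known whether an arbitrary Szegő measure has even a bounded subsequence of entropies.

### New results

**Theorem 1.** *For every Szegő measure on $[-1,1]$ or on the circle, with arbitrary singular part, there is a summable sequence $e_n\ge0$ such that*
$$E_n=E_\infty+o\big(1+\sqrt{ne_n}\big). \tag{2}$$
*Moreover:*

**(a)** $\displaystyle\limsup_{n\to\infty}E_n=E_\infty$.

**(b)** *There is a set $\mathcal N$ of positive integers such that*
$$\sum_{n\in\mathcal N}\frac{1+E_n^2}{n}<\infty\qquad\text{and}\qquad\lim_{n\to\infty,\ n\notin\mathcal N}E_n=E_\infty .$$

**(c)** $\displaystyle\lim_{N\to\infty}\frac1N\sum_{n=1}^N|E_n-E_\infty|^2=0$.

Part (a) turns (1) into an equality. Part (c) shows that the averages need no condition beyond Szegő's. It also strengthens the bound of [6]: the whole sum, and not only its last term, is $o(N)$.

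By (c), if $t_N\to\infty$ then $\#\{n\le N:E_n\le-t_N\}=o(N/t_N^2)$. This is optimal at every level.

**Theorem 2.** *Let $t_N\to\infty$ with $t_N=o(\sqrt N)$, and let $0<\varepsilon_N\to0$. There is an absolutely continuous Szegő measure on $[-1,1]$, whose density is positive and continuous on $(-1,1)$, such that*
$$\#\{n\in[N/2,N]:E_n\le-t_N\}\ \ge\ \varepsilon_NN/t_N^2$$
*for infinitely many $N$.*

Taking $t_N=N^{1/4}$ and $\varepsilon_N\to0$ slowly shows that the square in (c) cannot be replaced by any function $\Phi$ with $\Phi(t)/t^2\to\infty$. Letting both $t_N\to\infty$ and $\varepsilon_N\to0$ slowly shows that $1/n$ in (b) cannot be replaced by $\omega_n/n$ for any fixed sequence $\omega_n\to\infty$. Theorem 2 also supplies, on the interval, absolutely continuous examples of the kind conjectured in [6].

For regular enough weights no exceptional set is needed. A weight $W$, viewed as a periodic function on $\mathbb R$, is *doubling* with constant $C_W$ if $\int_{2I}W\le C_W\int_IW$ for all intervals $I$.

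**Theorem 3.** *Let the measure be absolutely continuous. On the interval, put $W(\theta)=w_0(\cos\theta)$. Suppose $W$ is doubling. There is $q=q(C_W)<\infty$ such that $\log W\in L^q(m)$ implies $E_n\to E_\infty$. In particular, $E_n\to E_\infty$ for every $W\in A_\infty=\bigcup_{p<\infty}A_p$.*

This contains the $A_2$ entropy theorem of [1] and the limits for Jacobi and Bernstein–Szegő weights in [2].

**Conventions.** The letters $C,c$ denote positive constants, which are absolute except in Section 6. We write $z=e^{i\lambda}$ with $\lambda=\theta+iy$, $y>0$. The symbol $\iint$ means $\int_0^\infty\!\int_0^{2\pi}(\cdot)\,d\theta\,dy$.

## 2. Standard facts and a reduction

Let $\sigma$ be a Szegő measure on the circle, and let $\varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}$. We use the following facts from [14].

**(F1)** The Verblunsky coefficients $\alpha_n$, $n\ge0$, are square summable. The polynomials $\varphi_n^*$ converge in $L^2(\sigma)$ to a function $F$ with $|F|^2=1/W$ $m$-a.e. and $F=0$ $\sigma_s$-a.e. [14, §§2.3–2.4].

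**(F2)** The Schur iterates $f_n$ and the Blaschke products $b_n=\varphi_n/\varphi_n^*$ are analytic and bounded by $1$ in the disk. They satisfy $f_n(0)=\alpha_n$, $b_0=1$, and
$$zf_{n+1}=\frac{f_n-\alpha_n}{1-\bar\alpha_nf_n},\qquad b_{n+1}=\frac{zb_n-\bar\alpha_n}{1-\alpha_nzb_n}. \tag{3}$$
Khrushchev's formula ([9]; [14, §9.2]) states that the Poisson integral of $|\varphi_n|^2d\sigma$ is
$$\operatorname{Re}\frac{1+G_n}{1-G_n},\qquad G_n=zb_nf_n .$$

**(F3)** Let $\mu$ be a Szegő measure on $[-1,1]$, and let $\sigma$ be its even lift under $x=\cos\theta$. Then $W(\theta)=w_0(\cos\theta)$, the $\alpha_n$ are real, and [14, §13.1]
$$p_n(\cos\theta)=\sqrt{\tfrac{2}{1-\alpha_{2n-1}}}\ \operatorname{Re}\big(e^{-in\theta}\varphi_{2n}^*(e^{i\theta})\big).$$

In the interval case, $\sigma$ always denotes this lift and we put $n'=2n$. In the circle case we put $n'=n$. For $M\ge1$ define
$$T_n(M)=\int|\varphi_n|^2\log^+\frac{|\varphi_n|^2}{M^2}\,d\sigma .$$
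The next lemma is a version of the truncation argument of [4].

**Lemma 4.** *For fixed $M$, as $n\to\infty$,*
$$-2\int\log^+\frac1{M^2W}\,dm+o(1)\ \le\ E_\infty-E_n\ \le\ 4T_{n'}(M)+o(1).$$
*The integral on the left tends to $0$ as $M\to\infty$, so (1) holds for every Szegő measure.*

*Proof.* On the circle let $\psi_n=\varphi_n^*$ and $g_n=F$. On the interval let $\psi_n=p_n(\cos\theta)$ and $g_n=\sqrt2\operatorname{Re}(e^{-in\theta}F)$. In both cases $\|\psi_n-g_n\|_{L^2(\sigma)}\to0$ and $|g_n|^2W\le2$. Also $|\psi_n|\le2|\varphi_{n'}|$ for large $n$.

We first check that
$$-\int|g_n|^2\log|g_n|^2\,d\sigma\to E_\infty. \tag{4}$$
On the circle this is an identity. On the interval, $g_n^2W=2\cos^2(n\theta+\gamma(\theta))$ with $\gamma$ real and measurable. For continuous $2\pi$-periodic $\chi$ and $h\in L^1$, the Riemann–Lebesgue lemma and uniform approximation of $\chi$ give
$$\int\chi(n\theta+\gamma)\,h\,dm\to\int\chi\,dm\int h\,dm .$$
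Now (4) follows from $\int2\cos^2\theta\,\log(2\cos^2\theta)\,dm=1-\log2$.

Let $\Lambda(x)=x^2\log\min(x^2,4M^2)$ for $x\ge0$. We have $|\Lambda(x)-\Lambda(x')|\le C(M)(1+x+x')|x-x'|$, so Cauchy–Schwarz gives
$$\int\Lambda(|\psi_n|)\,d\sigma-\int\Lambda(|g_n|)\,d\sigma\to0 .$$
Finally, for large $n$,
$$0\le-E_n-\int\Lambda(|\psi_n|)\,d\sigma\le4T_{n'}(M),$$
$$0\le\int\big(|g_n|^2\log|g_n|^2-\Lambda(|g_n|)\big)\,d\sigma\le2\int\log^+\frac1{M^2W}\,dm .$$
Together with (4), these prove the lemma. ∎

## 3. A summability theorem for Schur functions

The function $G_n$ measures how far $|\varphi_n|^2d\sigma$ is from Lebesgue measure. The following estimate is the core of the paper. The particular value of the exponent plays no role later.

**Theorem 5.** *For every Szegő measure on the circle,*
$$\sum_{n\ge0}\iint|G_n|^{21}\ \le\ C\Big(1+\sum_{n\ge0}|\alpha_n|^2\Big).$$

### 3.1. Reduction to finite sequences, and continuous time

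Let $(\alpha_n)_{n\in\mathbb Z}$ be a finitely supported sequence in the open unit disk. Define $f_n,b_n$ by (3), with $f_n=0$ for large positive $n$ and $b_n=0$ for large negative $n$. These are rational functions of modulus less than $1$ on the closed disk, and $f_n(0)=\alpha_n$. With $G_n=zb_nf_n$, we will prove
$$\sum_{n\in\mathbb Z}\iint|G_n|^{21}\le C\sum_{n\in\mathbb Z}|\alpha_n|^2. \tag{5}$$

This implies Theorem 5. Given a Szegő measure, keep $\alpha_0,\dots,\alpha_N$, put $\alpha_{-1}=-1+1/N$, and set all other coefficients equal to $0$. Then $b_0=1-1/N$. As $N\to\infty$, each $b_n$ with $n\ge0$ converges pointwise to the function in (F2). So does each $f_n$, because the first $k$ Schur parameters determine the first $k$ Taylor coefficients. Fatou's lemma now applies.

For $n-1<t<n$ put
$$f(t,\lambda)=e^{i(n-t)\lambda}f_n(e^{i\lambda}),\qquad b(t,\lambda)=e^{i(t-n+1)\lambda}b_n(e^{i\lambda}),\qquad G=bf=G_n .$$
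Between integers,
$$\partial_tf=-i\lambda f,\qquad\partial_tb=i\lambda b. \tag{6}$$
At $t=n$ the pair $(b,f)$ jumps from $(zb_n,f_n)$ to $(b_{n+1},zf_{n+1})$. By (3), *this jump applies one and the same disk automorphism, independent of $\lambda$, to $f$ and to $\bar b$.*

For a function $f$ analytic in the upper half-plane with $\sup|f|<1$, define
$$U=-\log(1-|f|^2),\qquad\Delta_s=U(\lambda+s)-U(\lambda),\qquad D(\lambda)=y\int_{\mathbb R}\frac{\Delta_s(e^{\Delta_s}-1)}{s^2}\,ds\ \ge0 .$$
Thus $D$ measures the horizontal oscillation of $|f|$ near $\lambda$. We apply these definitions to $f(t,\cdot)$. By (6),
$$\partial_tU=2y(e^U-1). \tag{7}$$
We first bound the integral of $e^UD$, and then show that it controls $G$.

### 3.2. A dilogarithmic sum rule

Let $\operatorname{Li}_2(x)=\sum_{k\ge1}x^k/k^2$.

**Lemma 6.** *We have*
$$\int_{\mathbb R}\Big(\iint e^UD\Big)dt\ \le\ \pi^2\sum_n\operatorname{Li}_2(|\alpha_n|^2)\ \le\ \frac{\pi^4}6\sum_n|\alpha_n|^2 .$$

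*Proof.* Let $g$ be rational with $|g|<1$ on the closed disk, and put $U_g=-\log(1-|g|^2)$. Let $h_r$ be the harmonic function in $|z|<r$ that equals $U_g$ on $|z|=r$. With $dA$ denoting area, define
$$Q(g)=\int_0^1\frac{dr}r\int_{|z|<r}|\nabla h_r|^2dA,\qquad J(g)=\int_0^1\frac{dr}r\int_{|z|<r}|\nabla U_g|^2dA .$$
By Dirichlet orthogonality,
$$J(g)-Q(g)=\int_0^1\frac{dr}r\int_{|z|<r}|\nabla(U_g-h_r)|^2dA .$$
The right side does not change when a harmonic function is added to $U_g$. By (3),
$$U_{zf_{n+1}}-U_{f_n}=\log\frac{|1-\bar\alpha_nf_n|^2}{1-|\alpha_n|^2},$$
which is harmonic and equals $\log(1-|\alpha_n|^2)$ at the origin. This has two consequences:
$$Q(f_n)-Q(zf_{n+1})=J(f_n)-J(zf_{n+1}),\qquad\int U_{f_k}\,dm=-\sum_{n\ge k}\log(1-|\alpha_n|^2). \tag{8}$$

Put $\Psi(x)=-\log(1-x)-\operatorname{Li}_2(x)$. Then $(x\Psi'(x))'=x/(1-x)^2$, so
$$\nabla^2\,\Psi(|g|^2)=\frac{4|g|^2|dg/dz|^2}{(1-|g|^2)^2}=|\nabla U_g|^2 .$$
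Green's formula gives
$$J(g)=2\pi\Big(\int\Psi(|g|^2)\,dm-\Psi(|g(0)|^2)\Big).$$
In particular $0\le Q(g)\le J(g)<\infty$. For any integer $k$, (8) and telescoping yield
$$\begin{aligned}
\sum_{n>k}\big(Q(f_n)-Q(zf_n)\big)&=-Q(f_k)+\sum_{n\ge k}\big(J(f_n)-J(zf_{n+1})\big)\\
&=-Q(f_k)+2\pi\int\Psi(|f_k|^2)\,dm-2\pi\sum_{n\ge k}\Psi(|\alpha_n|^2)\\
&\le2\pi\sum_{n\ge k}\operatorname{Li}_2(|\alpha_n|^2).
\end{aligned} \tag{9}$$
The last step uses $\Psi(|f_k|^2)\le U_{f_k}$ and the second identity in (8).

It remains to identify the left side of (9). Let $u(\theta)=U_g(re^{i\theta})$. By Parseval's identity,
$$\int_{|z|<r}|\nabla h_r|^2dA=2\pi\sum_j|j|\,|\hat u(j)|^2=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{\mathbb R}\frac{(u(\theta+s)-u(\theta))^2}{s^2}\,ds\,d\theta .$$
By (7), $\partial_t(\Delta_s^2)=4ye^U\Delta_s(e^{\Delta_s}-1)\ge0$. As $t$ runs from $n-1$ to $n$, the function $f$ runs from $zf_n$ to $f_n$. Substituting $r=e^{-y}$ and using Tonelli's theorem, we get
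$$Q(f_n)-Q(zf_n)=\frac2\pi\int_{n-1}^n\Big(\iint e^UD\Big)dt .$$
Insert this in (9) and let $k\to-\infty$. ∎

The increments $U_{f_n}-U_{zf_n}$ also appear in the entropy formula of Bessonov and Denisov [5]. Lemma 6 was motivated by the telescoping and positivity method for entangled multilinear forms, as in [8].

### 3.3. Points where $D$ is small

From now on in this section, a prime denotes $\partial/\partial\lambda$. Put
$$v=yf',\qquad\xi=yU_\theta,\qquad\kappa=-yU_y .$$
Direct differentiation and the Schwarz–Pick lemma give
$$\xi+i\kappa=\frac{2\bar fv}{1-|f|^2},\qquad2|v|\le1-|f|^2,\qquad|\xi+i\kappa|\le|f|. \tag{10}$$

**Lemma 7.** *Let $f$ be analytic in the upper half-plane with $\sup|f|<1$. At every point:*

1. $|\xi|\le CD^{1/3}$;
2. $\kappa\ge-CD^{1/3}$;
3. *if $|f|\le|v|^2/16$, then $D\ge c|v|^7$.*

*Proof.* By scaling, assume $y=1$. Since $x(e^x-1)\ge(x^+)^2$, we have $D\ge\int(\Delta_s^+)^2s^{-2}ds$.

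We claim that $|U_{\theta\theta}|\le C$ on the line $y=1$. At a point $\lambda_0$ of this line, write $f=(a+g)/(1+\bar ag)$ with $a=f(\lambda_0)$, $|g|<1$ and $g(\lambda_0)=0$. Then
$$U=\text{const}-\log(1-|g|^2)+2\log|1+\bar ag| ,$$
and Cauchy's estimates for $g'(\lambda_0)$ and $g''(\lambda_0)$ prove the claim. Hence $|\Delta_s-\xi s|\le Cs^2$.

(1) If $s$ has the sign of $\xi$ and $|s|\le c|\xi|$, then $\Delta_s\ge|\xi s|/2$. Thus $D\ge c|\xi|^3$.

(2) The function $U$ is bounded and subharmonic. Therefore, for $h>0$,
$$U(\lambda+ih)-U(\lambda)\le\frac h\pi\int_0^\infty\frac{\Delta_s+\Delta_{-s}}{s^2+h^2}\,ds .$$
Divide by $h$ and let $h\to0$. For any $s_0>0$, split the integral at $s_0$ and apply Cauchy–Schwarz to the part $s>s_0$. This gives
$$-\kappa\le\frac1\pi\int_0^\infty\frac{\Delta_s+\Delta_{-s}}{s^2}\,ds\le Cs_0+C\sqrt{D/s_0}.$$
Now let $s_0\to D^{1/3}$.

(3) We may assume $v\ne0$. Since $|f''|\le2$ on the line, for $|v|/4\le s\le|v|/2$ we have
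$$|f(\lambda+s)|\ge|v|s-s^2-|f(\lambda)|\ge|v|^2/8 .$$
For these $s$, $\Delta_s\ge|f(\lambda+s)|^2-|f(\lambda)|^2\ge c|v|^4$. Integrating over them gives $D\ge c|v|^7$. ∎

### 3.4. A Lyapunov function

Define
$$X(t,\lambda)=\operatorname{Re}\frac{2bv}{1-G}.$$
By (10) and $|1-G|\ge1-|f|$, we have $|X|\le2$.

**Lemma 8.** *For each fixed $\lambda$,*
$$\int_{\mathbb R}|X|^{21}dt\le C\int_{\mathbb R}e^UD\,dt .$$

*Proof.* Consider
$$L(t)=\xi-X=y\,\frac{d}{ds}\Big|_{s=0}\log\frac{|1-b(t,\lambda)f(t,\lambda+s)|^2}{(1-|b(t,\lambda)|^2)(1-|f(t,\lambda+s)|^2)},$$
where $s$ is real. The fraction depends only on the hyperbolic distance between $\overline{b(t,\lambda)}$ and $f(t,\lambda+s)$. The jumps at the integers preserve this distance, so $L$ is continuous on $\mathbb R$.

For large positive $t$ we have $L=0$. For large negative $t$ we have $b=0$, so $|L|\le|f|$, and $|f|\to0$ as $t\to-\infty$.

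Put $H=(1-|f|^2)G/(1-G)$, so that $|H|\le2$. Between integers, (6) and (7) give
$$\partial_t\xi=2ye^U\xi,\qquad\partial_t(bv)=-iyG,\qquad\partial_tG=0 .$$
These relations and (10) yield
$$\partial_tL=2ye^U(\xi-\operatorname{Im}H),\qquad|f|^2X=\xi\operatorname{Re}H-\kappa\operatorname{Im}H. \tag{11}$$
In particular $|\partial_tL|\le6ye^U$.

Fix $0<\varepsilon\le1$ and put $\delta=2^{-24}\varepsilon^5$. By Lemma 7 there is a threshold $d=c\varepsilon^{15}$ such that $D\le d$ implies
$$|\xi|\le\delta,\qquad\kappa\ge-\delta,\qquad\text{and}\quad|f|\ge2^{-10}\varepsilon^2\ \text{ if }\ |v|\ge\varepsilon/8 .$$

*Claim.* If $t\notin\mathbb Z$, $D\le d$ and $|L|>\varepsilon$, then $\partial_t|L|\le-10\,\delta\,ye^U$.

Let $\varsigma=\operatorname{sgn}L$. Then $-\varsigma X=|L|-\varsigma\xi\ge\varepsilon/2$. If $|f|\le1/2$, then $|X|\le4|v|$ and so $|v|\ge\varepsilon/8$. Hence $|f|\ge2^{-10}\varepsilon^2$ in all cases. By (11),
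$$\varsigma\kappa\operatorname{Im}H=-\varsigma|f|^2X+\varsigma\xi\operatorname{Re}H\ge8\delta-2\delta=6\delta .$$
If $\kappa\le0$, then $|\kappa|\le\delta$ and the left side is at most $2\delta$, which is impossible. So $0<\kappa\le1$, and therefore $\varsigma\operatorname{Im}H\ge6\delta$. The first identity in (11) now proves the claim.

The function $(|L|-\varepsilon)^+$ is Lipschitz with compact support, so its derivative has integral zero. After cancelling $y$, this gives
$$10\delta\int_{\{|L|>\varepsilon,\ D\le d\}}e^Udt\ \le\ 6\int_{\{D>d\}}e^Udt\ \le\ \frac6d\int_{\mathbb R}e^UD\,dt .$$
We have $e^U\ge1$ and $\{|X|>2\varepsilon\}\subset\{|L|>\varepsilon,\ D\le d\}\cup\{D>d\}$. Consequently
$$\big|\{t:|X|>2\varepsilon\}\big|\le C\varepsilon^{-20}\int_{\mathbb R}e^UD\,dt .$$
Multiply by $\varepsilon^{20}$ and integrate over $0<\varepsilon\le1$. Since $|X|\le2$, the lemma follows. ∎

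### 3.5. Proof of (5)

Lemmas 6 and 8 give
$$\int_{\mathbb R}\Big(\iint\Big|y\operatorname{Re}\frac{bf'}{1-G}\Big|^{21}\Big)dt\le C\sum_n|\alpha_n|^2 .$$
By (3), the reflected sequence $\tilde\alpha_n=-\bar\alpha_{-n}$ has $\tilde f_n=b_{1-n}$ and $\tilde b_n=f_{1-n}$. Equivalently, $\tilde f(t)=b(-t)$ and $\tilde b(t)=f(-t)$. So the same bound holds with $b'f$ in place of $bf'$. Put $Z_n=\log(1-G_n)$. Since $G'=b'f+bf'$, we obtain
$$\sum_n\iint|y\operatorname{Re}Z_n'|^{21}\le C\sum_n|\alpha_n|^2 .$$

The function $Z_n'=iz\,dZ_n/dz$ is analytic in $z$ and vanishes at $z=0$. M. Riesz's conjugate function theorem, applied on each circle, lets us replace $\operatorname{Re}Z_n'$ by $Z_n'$. Since $Z_n\to0$ as $y\to\infty$, Hardy's inequality gives, for each $\theta$,
$$\int_0^\infty|Z_n|^{21}dy\le C\int_0^\infty|yZ_n'|^{21}dy .$$
Finally $|G_n|=|1-e^{Z_n}|\le2|Z_n|$, because $\operatorname{Re}Z_n\le\log2$. This proves (5) and Theorem 5. ∎

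## 4. Proof of Theorem 1

The first lemma uses a Dirichlet-integral device familiar from Beurling–Malliavin theory; see [10].

**Lemma 9.** *Let $n\ge1$, let $P$ be a polynomial of degree at most $n$, and put $g(\theta)=\log(1+|P(e^{i\theta})|^2)$. There is a $2\pi$-periodic, $2n$-Lipschitz function $g^\#\ge g$ with $\int g^\#dm\le6\int g\,dm$.*

*Proof.* By the Fejér–Riesz theorem, $1+|P|^2=|R|^2$ on the circle, where $\deg R\le n$ and all zeros $z_j$ of $R$ lie outside the closed disk. The function $u(\lambda)=\log|R(e^{i\lambda})|^2$ is harmonic and nonnegative for $y\ge0$, and
$$-u_y=2\sum_j\operatorname{Re}\frac z{z-z_j}\le n .$$
By Green's formula,
$$\iint|\nabla u|^2=-\int_0^{2\pi}uu_y\big|_{y=0}\,d\theta\le n\int_0^{2\pi}g\,d\theta. \tag{12}$$

Let $g^\#(\theta)=\sup_{s\in\mathbb R}\big(g(s)-2n|\theta-s|\big)$. With $y=|\theta-s|$, the bound on $u_y$ and Harnack's inequality give
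$$g(s)\le u(s+iy)+ny\le3u(\theta+iy)+ny .$$
Therefore
$$g^\#(\theta)\le\sup_{y\ge0}\big(3u(\theta+iy)-ny\big)\le3g(\theta)+\int_0^\infty(3|u_y|-n)^+dy\le3g(\theta)+\frac9{4n}\int_0^\infty u_y^2\,dy .$$
Integrate in $\theta$ and use (12). ∎

**Lemma 10.** *Let $\nu$ be a probability measure on the circle with Poisson integral $\operatorname{Re}\frac{1+G}{1-G}$, and put $\mathcal E=\iint|G|^{21}$. For $g$ as in Lemma 9,*
$$\int g\,d\nu\le C\int g\,dm+C\Big(n\,\mathcal E\int g\,dm\Big)^{1/2}.$$

*Proof.* Let $\mathcal I$ be the family of maximal half-open dyadic intervals $I\subset[0,2\pi)$ with $\nu(I)>4|I|$. They are disjoint and satisfy $\nu(I)\le8|I|$. Outside their union, $d\nu\le4\,d\theta$.

Let $I\in\mathcal I$. The Poisson kernel equals $\sum_k2y/(y^2+(\theta+2\pi k)^2)$. So on the box $\{\theta\in I,\ |I|/2\le y\le|I|\}$ the Poisson integral of $\nu$ is at least $\frac45\nu(I)/|I|>3$. This forces $|G|>1/2$ on the box. The boxes are disjoint, so
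$$\sum_{I\in\mathcal I}|I|^2\le C\mathcal E. \tag{13}$$

Let $h_I=\sup_Ig^\#$. The Lipschitz bound gives $\int_Ig^\#d\theta\ge\frac12h_I\min\big(|I|,\,h_I/(4n)\big)$. Hence
$$|I|h_I\le2\int_Ig^\#d\theta+|I|\Big(8n\int_Ig^\#d\theta\Big)^{1/2}.$$
We also have $\int g\,d\nu\le4\int_0^{2\pi}g\,d\theta+8\sum_I|I|h_I$. Sum the previous inequality over $I$, and apply Cauchy–Schwarz, (13) and Lemma 9. ∎

*Proof of Theorem 1.* Put $\mathcal E_n=\iint|G_n|^{21}$ and $e_n=\mathcal E_{n'}$. By Theorem 5, $\sum e_n<\infty$.

We have
$$1+\frac{|\varphi_n|^2}{M^2}\le\Big(1+\frac{|\varphi_n|^2W}M\Big)\Big(1+\frac1{MW}\Big),\qquad\int|\varphi_n|^2W\,dm\le1 .$$
So, uniformly in $n$,
$$\int\log\Big(1+\frac{|\varphi_n|^2}{M^2}\Big)dm\le\eta(M):=\frac1M+\int\log\Big(1+\frac1{MW}\Big)dm .$$
The Szegő condition gives $\eta(M)\to0$ as $M\to\infty$.

By (F2), Lemma 10 applies with $P=\varphi_n/M$, $d\nu=|\varphi_n|^2d\sigma$ and $G=G_n$. It yields
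$$T_n(M)\le C\eta(M)+C\sqrt{n\mathcal E_n\,\eta(M)} .$$
By Lemma 4,
$$\limsup_{n\to\infty}\frac{|E_n-E_\infty|}{1+\sqrt{ne_n}}\le2\int\log^+\frac1{M^2W}\,dm+C\eta(M)+C\sqrt{\eta(M)} .$$
Letting $M\to\infty$ proves (2).

Let $\mathcal N=\{n:ne_n>1\}$. By (2), $E_n\to E_\infty$ outside $\mathcal N$, while $1+E_n^2=O(ne_n)$ on $\mathcal N$. This proves (b). Since $\sum_{n\in\mathcal N}1/n<\infty$, the complement of $\mathcal N$ is infinite, and (a) follows from (b) and (1). By Kronecker's lemma,
$$\sum_{n\in\mathcal N,\ n\le N}(1+E_n^2)=o(N).$$
Together with the convergence outside $\mathcal N$, this gives (c). ∎

## 5. Proof of Theorem 2

As in [6], we use a long block of small coefficients to make the polynomials exponentially large near $x=1$. We then add many inexpensive "wells", which force $p_n^2\,d\mu$ to put mass there for many $n$.

**Recurrence.** Let $\beta_0=1$ and $|\beta_n|\le1/2$ for $n\ge1$. Let $\mu$ be the measure on $[-1,1]$ whose even lift has $\alpha_{2n}=0$ and $\alpha_{2n-1}=-\beta_n$. It is even, and it is a Szegő measure if $\sum\beta_n^2<\infty$. The Geronimus relations [14, §13.1] give
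$$xp_n=a_{n+1}p_{n+1}+a_np_{n-1},\qquad4a_{n+1}^2=(1+\beta_n)(1-\beta_{n+1}).$$
Put $u_n=p_n(1)>0$ and $v_n=p_n/u_n$. By induction,
$$u_n^2=\frac2{1+\beta_n}\prod_{j=1}^n\frac{1+\beta_j}{1-\beta_j},\qquad2xv_n=(1+\beta_n)v_{n+1}+(1-\beta_n)v_{n-1}. \tag{14}$$

We choose the $\beta_n$ in stages $i=1,2,\dots$. At stage $i$, suppose $\beta_0,\dots,\beta_{n_0}$ are fixed, and let $\eta=2^{-i}$. We take $N$ large and define $\beta_n$ for $n_0<n\le N$. All estimates below hold whatever the later coefficients are.

**The barrier.** Put
$$\tau=\eta/\sqrt N,\qquad n_1=\lfloor N/2\rfloor,\qquad B=[1-\tau^2/4,\,1].$$
Set $\beta_n=\tau$ for $n_0<n\le n_1$.

For $x\in B$ let $r_n=v_n(x)/v_{n-1}(x)$. We claim that $r_n\ge1-\tau/2$ for $n_0<n\le n_1$. The polynomials $v_{n_0}$ and $v_{n_0+1}$ are already fixed and equal $1$ at $x=1$. So $r_{n_0+1}=1+O(\tau^2)$, which starts the induction when $N$ is large. The inductive step follows from $(1+\tau)r_{n+1}=2x-(1-\tau)/r_n$ and
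$$(1+\tau)(1-\tau/2)+\frac{1-\tau}{1-\tau/2}\le2-\frac{\tau^2}2\le2x .$$

Thus on $B$, for $n_0<n<n_1$,
$$\frac{p_{n+1}}{p_n}\ge(1-\tau/2)\sqrt{\frac{1+\tau}{1-\tau}}\ge e^{\tau/3}.$$
Also $p_{n_0+1}$ has a positive lower bound on $B$ that is independent of large $N$. Hence $p_{n_1}^2\ge e^{\tau N/4}$ on $B$ for large $N$. Since $\int p_{n_1}^2d\mu=1$,
$$\mu(B)\le e^{-\eta\sqrt N/4}. \tag{15}$$

**One well.** Let $\ell\ge2$ and $d\ge2\ell$ be integers. A *well* centered at $k$ is the choice
$$\beta_{k+j}=-\frac{\operatorname{sgn}j}{\ell+|j|},\qquad|j|\le d .$$
Its sum of squares and its total variation are both at most $C/\ell$. By (14),
$$\frac{u_{k+j}^2}{u_k^2}=\frac{\ell(\ell+1)}{(\ell+|j|)^2-1},\qquad1\le|j|\le d .$$

Consider the polynomial
$$\psi=\sum_{|j|\le d}\Big(1-\frac{|j|}d\Big)\frac{u_{k+j}}{u_k}\,p_{k+j}.$$
Then $\int\psi^2d\mu\le C\ell$, and $\int\psi p_n\,d\mu\ge1/4$ for $|n-k|\le\ell$. Using $u_n=a_{n+1}u_{n+1}+a_nu_{n-1}$ and summing by parts, we find
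$$\int(1-x)\psi^2d\mu=\frac1{d^2u_k^2}\sum_{n=k-d}^{k+d-1}a_{n+1}u_nu_{n+1}\le\frac{C\ell}{d^2}.$$
Since $1-x\ge\tau^2/4$ outside $B$, Bessel's inequality gives
$$\sum_n\Big|\int_{B^c}\psi p_n\,d\mu\Big|^2\le\int_{B^c}\psi^2d\mu\le\frac{C\ell}{(\tau d)^2}.$$

Suppose $\tau d$ exceeds a suitable absolute constant. Then at least $\ell$ of the indices with $|n-k|\le\ell$ satisfy $\int_B\psi p_n\,d\mu\ge1/8$. For these indices, Cauchy–Schwarz gives
$$s_n:=\int_Bp_n^2\,d\mu\ge c_0/\ell,$$
where $c_0>0$ is absolute. Apply Jensen's inequality on $B$ and on $B^c$, and use (15):
$$-E_n\ge s_n\log\frac{s_n}{\mu(B)}+(1-s_n)\log\frac{1-s_n}{\mu(B^c)}\ge\frac{c_0\eta\sqrt N}{4\ell}-\log2. \tag{16}$$

**Many wells.** Choose
$$\ell=\Big\lfloor\frac{c_0\eta\sqrt N}{8t_N}\Big\rfloor,\qquad d=\Big\lceil\frac N{\eta\ell}\Big\rceil .$$
As $N\to\infty$ we have $\ell\to\infty$ and $\ell=o(\sqrt N)$. Therefore $d/\ell\to\infty$, $\tau d\to\infty$, and $N/d\sim\eta\ell\to\infty$.

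For large $N$, place $\lceil N/(5d)\rceil$ disjoint wells in $(n_1,N]$, and set the remaining $\beta_n$ in this range to zero. By (16), each well contains at least $\ell$ indices with $-E_n\ge2t_N-\log2\ge t_N$. For large $N$, the total number of such indices is at least
$$c\,\eta\ell^2\ge c'\eta^3N/t_N^2\ge\varepsilon_NN/t_N^2 .$$
This completes stage $i$.

**Properties of $\mu$.** Stage $i$ contributes at most $C2^{-i}$ to each of $\sum\beta_n^2$ and $\sum|\beta_{n+1}-\beta_n|$. So $\mu$ is a Szegő measure, $a_n\to1/2$, and $(a_n)$ has bounded variation. By the Máté–Nevai theorem [13], the last two properties imply that $\mu$ is absolutely continuous on $(-1,1)$, with a positive continuous density.

Each complete well contributes the factor $1$ to the product in (14), and each barrier contributes a factor greater than $1$. Hence $u_N\ge1$ at the end of every stage, and $\sum u_n^2=\infty$. Since $\mu(\{1\})\le1/\sum u_n^2$ and $\mu$ is even, there are no atoms at $\pm1$. ∎

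## 6. Proof of Theorem 3

In this section constants may depend on $C_W$, but not on $n$. By Lemma 4, it suffices to show that $\sup_{n\ge1}T_n(M)\to0$ as $M\to\infty$. As in [1], we improve an $L^2$ bound by interpolation. We avoid the $A_2$ condition by first passing to a model space, in the spirit of [11].

Put $W_n(\theta)=n\int_{\theta-1/n}^{\theta+1/n}W$. Doubling implies
$$W_n(\theta)\le C(1+n|\theta-s|)^C\,W_n(s). \tag{17}$$
Mastroianni and Totik [12] proved that, for doubling $W$ and trigonometric polynomials $P$ of degree at most $n$,
$$\int|P|^2W\,dm\asymp\int|P|^2W_n\,dm. \tag{18}$$

**A model space.** Fix a nonzero Schwartz function $k\ge0$ whose Fourier transform is supported in $[-1,1]$. The convolution of $1/W_n$ with $nk(n\,\cdot)$ is a trigonometric polynomial of degree at most $n$. By (17) it is comparable to $1/W_n$. Write it as $|R|^2$, where $\deg R\le n$ and $R$ has no zeros in the closed disk. Put
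$$\omega=|R|^2W,\qquad K=\{P/R:\deg P\le n\},\qquad\Theta(z)=\frac{z^{n+1}\overline{R(1/\bar z)}}{R(z)}.$$

Here $\Theta$ is a Blaschke product of degree $n+1$. The space $K$ has dimension $n+1$ and is orthogonal to $\Theta H^2$, so $K=H^2\ominus\Theta H^2$. The orthogonal projection of $L^2(m)$ onto $K$ is therefore $\Pi=P_+-\Theta P_+\bar\Theta$, where $P_+$ is the Riesz projection. It is bounded on each $L^r(m)$, $1<r<\infty$, uniformly in $n$.

By (17), $\int_I\omega\,dm\le C/n$ for every arc $I$ of length $2\pi/n$. For $h\in K$ we have
$$\int|h|^2\omega\,dm\asymp\int|h|^2dm,\qquad\int|h|^r\omega\,dm\le C\int|h|^r\,dm\quad(1\le r\le4). \tag{19}$$
The first relation is (18). For the second, write $h=P/R$. Then $P$ equals its convolution with $nk_1(n\,\cdot)$, where $k_1$ is a fixed Schwartz function with $\hat k_1=1$ on $[-1,1]$. By (17),
$$|h(e^{i\theta})|\le C\int_{\mathbb R}\frac{n\,|h(e^{is})|}{(1+n|\theta-s|)^2}\,ds .$$
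Apply Jensen's inequality, integrate against $\omega$, and use the bound on $\int_I\omega\,dm$.

**Higher integrability.** Let $A=\Pi\omega\Pi$. By (19), $c\,\Pi\le A\le C_1\Pi$ on $L^2(m)$. Hölder's inequality and (19), with $r=4$ and $r=4/3$, give $\|A\|_{L^4\to L^4}\le C$.

Thus $\Pi-A/C_1$ has norm at most $1-c/C_1$ on $L^2$, and at most $C$ on $L^4$. By the Riesz–Thorin theorem there is $p=p(C_W)\in(2,4)$ for which its norm on $L^p$ is at most $1-c'$, with $c'>0$. Consequently
$$\|h\|_{L^p(m)}\le C\|Ah\|_{L^p(m)},\qquad h\in K .$$

Take $h=\varphi_n^*/R$, so that $\int|h|^2\omega\,dm=1$. The polynomial $\varphi_n^*$ is orthogonal to $z,\dots,z^n$ in $L^2(W)$. So $Ah\in K$ is orthogonal to every $g\in K$ with $g(0)=0$. Since $1\in K$, it follows that $Ah$ is constant. Hence $\|Ah\|_p=\|Ah\|_2\le C$, and (19) gives
$$\int|h|^p\omega\,dm\le C .$$

**The tail.** Let $q=p/(p-2)$. By Hölder's inequality,
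$$T_n(M)=\int|h|^2\log^+\frac{|hR|^2}{M^2}\,\omega\,dm\le C\Big\|\log^+\frac{|h|^2}M\Big\|_{L^q(\omega)}+C\Big\|\log^+\frac{|R|^2}M\Big\|_{L^q(\omega)} .$$
The first norm is at most $CM^{-1/q}$, because $(\log^+x)^q\le Cx$.

For the second norm, divide the circle into $n$ equal arcs $I$. On each arc, $\int_I\omega\,dm\le C/n$ and $|R|^2\le C/\langle W\rangle_I$, where $\langle W\rangle_I$ is the mean of $W$ on $I$. The function $x\mapsto(\log^+\frac C{Mx})^q$ is convex, so Jensen's inequality on each arc gives
$$\sup_{n\ge1}T_n(M)\le CM^{-1/q}+C\Big\|\log^+\frac C{MW}\Big\|_{L^q(m)} .$$
If $\log W\in L^q$, the right side tends to $0$ as $M\to\infty$.

Finally, an $A_\infty$ weight is doubling and has an integrable negative power. Its logarithm therefore lies in $L^q$ for every $q<\infty$. ∎
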